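\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mand}{\qquad\mbox{and}\qquad}

\begin{document}

\title[Level curves and Hermitian forms]{Level curves of rational functions and Hermitian forms of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of F.~Pakovich and I.~E.~Shparlinski on intersections of level curves of rational functions, with the sharp bound of S.~Orevkov and F.~Pakovich (2025). The greatest common divisor of the equations of the two curves, if non-constant, is a Hermitian form of rank two. A single zero of this form then gives the required decomposition, and a resultant supplies such a zero.
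\end{abstract}

\maketitle

\section{Introduction}

Recall that Pakovich and Shparlinski~\cite[Theorem~2.2]{PS} have proved that for complex rational functions $P_1$ and $P_2$ of degrees $n_1$ and $n_2$, the system
\begin{equation}
\label{eq:sys}
|P_1(z)|=|P_2(z)|=1
\end{equation}
has at most $(n_1+n_2)^2$ solutions, except when $P_1$ and $P_2$ are quotients of finite Blaschke products composed with a common rational function. This extends a theorem of Ailon and Rudnick~\cite{AR} on common zeros of $P_1^k-1$ and $P_2^k-1$, and a result of Corvaja, Masser and Zannier~\cite{CMZ}. Orevkov and Pakovich~\cite[Theorem~1.1]{OP} have since lowered the bound to $2n_1n_2$ and shown that this value is attained.

The method of~\cite{PS} is to pass to the plane curve parametrised by $P_1$ and $P_2$. It uses the L\"uroth theorem, the formula for the degrees of a proper parametrisation, the B\'ezout theorem, a bound on the number of singular points, and the existence of a real parametrisation for a real curve of genus zero with a smooth real point. As outlined in~\cite[Section~2.3]{OP}, the bihomogeneous B\'ezout theorem makes this method give $2n_1n_2$.

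The main proof in~\cite{OP} starts, as we do, from a common factor of the equations of the level curves. A real version of the B\'ezout theorem, based on the genus formula, shows that~\eqref{eq:sys} has infinitely many solutions. The local topology of real algebraic curves gives a closed curve of solutions, and theorems of Cartwright~\cite{Ca} and Picard finish the argument. Functions sharing a closed level curve can also be treated with the Riemann mapping and L\"uroth theorems, see~\cite{StSu} and~\cite[Section~2]{La}.

Both methods need a \emph{smooth} real point and then a structure theorem to exploit it. Here we observe that the \emph{greatest} common factor of the two equations, if non-constant, has the shape
$$
\pm|a(z)|^2\pm|b(z)|^2
$$
with coprime polynomials $a$ and $b$. If it vanishes at any point, smooth or not, then the signs are opposite, and $a/b$ is the common rational function we seek. None of the theorems listed above is needed. We use only Gauss's lemma, the Euclidean algorithm, one resultant, symmetric functions and the diagonalisation of a Hermitian matrix.

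\section{Results}

By a \emph{quotient of finite Blaschke products} we mean a function
$$
B(z)=\zeta\prod_{i=1}^n\left(\frac{z-\alpha_i}{1-\overline{\alpha}_iz}\right)^{m_i},
\qquad |\zeta|=1,\quad |\alpha_i|<1,\quad m_i\in\mathbb{Z},
$$
where $n\ge 0$. These are exactly the rational functions of modulus one on the unit circle $\T$. (Divide such a function by a product as above with the same zeros and poles in the unit disc, and apply the maximum principle to the ratio and to its reciprocal.)

Our main purpose is to prove~\cite[Theorem~2.2]{PS} in the sharp form of~\cite{OP}.

\begin{theorem}
\label{thm:main}
For any $P_1,P_2\in\C(z)$ of degrees $n_1$ and $n_2$, either
\begin{equation}
\label{eq:bound}
\#\{z\in\C~:~|P_1(z)|=|P_2(z)|=1\}\le 2n_1n_2,
\end{equation}
or there are $W\in\C(z)$ and quotients of finite Blaschke products $B_1$ and $B_2$ with
\begin{equation}
\label{eq:PBW}
P_1=B_1\circ W\mand P_2=B_2\circ W.
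\end{equation}
\end{theorem}

From this we derive a statement about \emph{unimodular points} of curves, that is, points in $\T\times\T$.

\begin{theorem}
\label{thm:curve}
Suppose that an irreducible polynomial $F\in\C[x,y]$ defines a curve $\cC$ of genus zero with more than $2\deg_xF\deg_yF$ unimodular points. Then $\cC$ has a parametrisation by quotients of finite Blaschke products.
\end{theorem}

In terms of $d=\deg F$, this threshold is at most $2d^2$. The threshold $d^2$ stated in~\cite[Theorem~2.1]{PS} is too small. Indeed, the line $x+y=1$ has exactly two unimodular points, namely $(e^{\pm\pi i/3},e^{\mp\pi i/3})$, and so the conic $x^2+y^2=1$ has exactly eight. Neither curve is parametrised by quotients of finite Blaschke products, as it would then have infinitely many such points. Both attain the threshold of Theorem~\ref{thm:curve}. The discrepancy comes from the Cayley transform, which is used in~\cite{PS} to pass to real points and which may raise the total degree.

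\section{Proofs}

For non-constant rational functions $U=a/b$ and $V=r/s$, written in lowest terms, we put
$$
[U,V]=a(z)s(w)-b(z)r(w)\in\C[z,w].
$$
This polynomial is defined up to a non-zero constant factor. It vanishes at $(z,w)$ if and only if $U(z)=V(w)$ in $\C\cup\{\infty\}$. Hence it has no \emph{univariate factor}, by which we mean a non-constant factor in $\C[z]$ or in $\C[w]$. Since $a,b$ are linearly independent, and so are $r,s$, its degrees in $z$ and $w$ are $\deg U$ and $\deg V$, and its matrix of coefficients has rank two.

Such polynomials are called \emph{near-separated}. The next lemma belongs to the circle of ideas of Fried and MacRae~\cite{FM} (see also~\cite{GRS,Sch}), and we claim no novelty for it. The choice of a coefficient of a greatest common divisor is borrowed from the classical proof of the L\"uroth theorem, and for irreducible $D$ the field $K$ below is essentially the field of separated multiples in~\cite{Bu}.

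\begin{lemma}
\label{lem:gcd}
If $D=\gcd([U_1,V_1],[U_2,V_2])$ is not constant, then $D=[U,V]$ for some non-constant rational functions $U$ and $V$.
\end{lemma}

\begin{proof}
We work modulo $D$ in the ring of fractions whose denominators have the form $u(z)v(w)$. As $D$ has no univariate factor, $U(z)\equiv V(w)$ means that $D$ divides the numerator of $U(z)-V(w)$. For constant $V$ this forces $U=V$. Such congruences can be added, multiplied and, if $U\ne0$, inverted. Therefore
$$
K=\{U\in\C(z)~:~U(z)\equiv V(w)\text{ for some }V\in\C(w)\}
$$
is a field, and it contains $\C$, $U_1$ and $U_2$.

Write $V_j=r_j/s_j$ in lowest terms, and $D=c_0(z)+\dots+c_m(z)w^m$ with $c_m\neq0$. By Gauss's lemma, $D/c_m$ is the monic greatest common divisor in $\C(z)[w]$ of the polynomials
$$
U_j(z)s_j(w)-r_j(w)\in K[w],\qquad j=1,2.
$$
The Euclidean algorithm never leaves $K[w]$, so all ratios $c_i/c_m$ lie in $K$. One of them, say $U$, is not constant, since otherwise $D$ would be a product of univariate polynomials. Then $U(z)\equiv V(w)$ with non-constant $V$, that is, $D$ divides $[U,V]$. As
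$$
\deg_z[U,V]=\deg U\le\deg_zD,
$$
the quotient $[U,V]/D$ lies in $\C[w]$. It is constant because $[U,V]$ has no univariate factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that~\eqref{eq:bound} fails. If, say, $P_1$ is constant, then $|P_1|=1$ and we take $B_1=P_1$, $B_2=z$, $W=P_2$. So let both $P_j=p_j/q_j$ be non-constant and in lowest terms. With a bar denoting conjugation of coefficients, set
$$
F_j=[P_j,1/\overline{P}_j]=p_j(z)\overline{p}_j(w)-q_j(z)\overline{q}_j(w),
\qquad D=\gcd(F_1,F_2).
$$
Thus $|P_j(z)|=1$ if and only if $F_j(z,\overline z)=0$.

\smallskip
\emph{Step 1: $D(z_0,\overline z_0)=0$ for some $z_0\in\C$.}
Otherwise the coprime polynomials $F_1/D$ and $F_2/D$ both vanish at $(z,\overline z)$ for every solution $z$ of~\eqref{eq:sys}. In particular they are non-constant and, having no univariate factor, both involve $w$. Their resultant with respect to $w$ is then a non-zero polynomial in $z$ which vanishes at every solution. Since $F_j/D$ has degree at most $n_j$ in each variable, the Sylvester determinant shows that this resultant has degree at most $2n_1n_2$. This gives~\eqref{eq:bound}, a contradiction.

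\smallskip
\emph{Step 2: $D=[W,1/\overline W]$ for some $W$.}
The involution $H^*(z,w)=\overline H(w,z)$ of the ring $\C[z,w]$ fixes $F_1$ and $F_2$, so $D^*$ is a constant multiple of $D$. Replacing $D$ by a non-zero one of $D+D^*$ and $i(D-D^*)$, we may assume that $D^*=D$. This says that the matrix of coefficients of $D$ is Hermitian. By Step~1, $D$ is not constant, so by Lemma~\ref{lem:gcd} this matrix has rank two. Diagonalising it, we obtain
$$
D(z,w)=\pm a(z)\overline a(w)\pm b(z)\overline b(w)
$$
with linearly independent polynomials $a$ and $b$. They have no common zero, as $D$ has no univariate factor. Hence the equality
$$
0=D(z_0,\overline z_0)=\pm|a(z_0)|^2\pm|b(z_0)|^2
$$
forces the two signs to be opposite, and we take $W=a/b$.

\smallskip
\emph{Step 3: $W$ satisfies~\eqref{eq:PBW}.}
Let $k=\deg W$. For all but finitely many $t\in\C$, the polynomial $a-tb$ has $k$ roots $z_1,\dots,z_k$, none of them a pole of $P_1$ or $P_2$, and $t=1/\overline W(w)$ for some $w\in\C$. Then $D$, and hence $F_j$, vanishes at each point $(z_i,w)$. So the values $P_j(z_i)$ are all equal to $1/\overline P_j(w)$, and therefore to their mean
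$$
B_j(t)=\frac{P_j(z_1)+\dots+P_j(z_k)}{k}.
$$
Being symmetric in the roots of $a-tb$, this mean is a rational function of $t$, and we get $P_j=B_j\circ W$. If in addition $|t|=1$, then $D(z_1,\overline z_1)=0$, so that $|B_j(t)|=|P_j(z_1)|=1$. By continuity $|B_j|=1$ on all of $\T$, and so $B_j$ is a quotient of finite Blaschke products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Since $\cC$ has genus zero, some pair $(P_1,P_2)$ of rational functions defines a map of the Riemann sphere onto the projective closure of $\cC$ which is one-to-one outside a finite set. Counting the points of $\cC$ on a generic vertical or horizontal line gives $\deg P_1=\deg_yF$ and $\deg P_2=\deg_xF$. We choose the parameter so that $z=\infty$ goes to a point at infinity. Every unimodular point of $\cC$ is then the image of a solution $z\in\C$ of~\eqref{eq:sys}, so~\eqref{eq:bound} fails. Thus~\eqref{eq:PBW} holds, necessarily with non-constant $W$, and $(B_1,B_2)$ parametrises $\cC$.
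\end{proof}

\begin{remark}
For non-constant $P_1$ and $P_2$, the proof gives an explicit test: the system~\eqref{eq:sys} has infinitely many solutions if and only if the Hermitian matrix of $D$ has eigenvalues of both signs. A common factor alone is not enough. For example, $P_1=z^2$ and $P_2=(z-1)^2/(z+1)^2$ give
$$
F_1=(zw+1)(zw-1)\mand F_2=-4(zw+1)(z+w).
$$
Here $D(z,\overline z)=|z|^2+1$, and the only solutions are $z=\pm i$.
\end{remark}

\end{document}
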